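\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cBv}{\check{\mathcal{B}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\uv}{{\underline{v}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\coh}{\mathsf{H}}
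\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Modular central sheaves and Richardson varieties]{The monodromy filtration of modular central sheaves and Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the classes of the graded pieces of the monodromy filtration on Gaitsgory's central sheaf $\cZ_\mu$, for every minuscule coweight $\mu$ of every adjoint group and every field of coefficients. For arbitrary $\mu$, we do the same over the open orbit in the affine Grassmannian. The answer is given by the action of a line bundle on the $K$-theory of resolved Richardson varieties for the Langlands dual group. It follows that the agreement of the monodromy and weight filtrations survives reduction modulo every prime only in the case computed by Achar and Rider. In any fixed simple type of rank at least $3$, it fails for all large $p$ for some $\mu$ in the lowest alcove. For almost all $p$, it fails for a minuscule coweight of $\PGL_n$ with $n \le (\log p)^{2+\varepsilon}$.
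\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type, and let $\bk$ be a field. To a dominant coweight $\mu$, Gaitsgory~\cite{gai} attaches a perverse sheaf $\cZ_\mu$ on the affine flag variety $\Fl$, by taking nearby cycles of the intersection cohomology complex of the orbit $\Gr_\mu$ in the affine Grassmannian. It carries a unipotent monodromy automorphism, and hence a \emph{monodromy filtration} $M_\bullet\cZ_\mu$. (Section~\ref{sec:central} recalls the definitions.) For minuscule $\mu$, the family in question is the equal characteristic form of an Iwahori local model, as in the theory of Shimura varieties.

When $\bk$ has characteristic $0$, a theorem of Gabber~\cite{bb} identifies $M_\bullet$ with the weight filtration, and G\"ortz and Haines~\cite{gh} have determined the composition factors together with their weights. In characteristic $p$ there is no Frobenius weight argument. For the first fundamental coweight of $\PGL_n$, Achar and Rider~\cite{ard} computed the filtration in the parity sheaf formalism of~\cite{ach}; the same complex was found by Elias~\cite{eli}. Their answer does not depend on $\bk$. It matches the classical one~\cite{rz,sai}, which applies because this particular degeneration has normal crossings.

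In this paper we treat ordinary nearby cycles, for arbitrary $G$ and $\bk$, in the following generality:
\begin{itemize}
\item If $\mu$ is minuscule, we determine the class of every $\gr^M_i\cZ_\mu$ in the Grothendieck group.
\item For arbitrary $\mu$, we determine the class of its restriction to the preimage $\Fl_\mu \subset \Fl$ of $\Gr_\mu$, which meets the support in an open subset.
\end{itemize}
We do not describe the remaining strata for nonminuscule $\mu$, and we do not compare $\cZ_\mu$ with the functor of~\cite{ach}.

The Iwahori orbits in $\Fl_\mu$ are those of the points $yz^\mu x^{-1}$, where $x,y$ belong to the Weyl group $W$. The class of an Iwahori-constructible perverse sheaf $\cF$ on $\Fl_\mu$ is therefore recorded by the integers
\[
c_{x,y}(\cF) = (-1)^{\dim \Gr_\mu + \ell(x)+\ell(y)}\chi(\cF_{yz^\mu x^{-1}}).
\]
For a word $\uw$ in the simple reflections, let $n_\uw(y)$ be the number of subwords with product $y$. Let $\cBv$ be the flag variety of the Langlands dual group, and let $\cL_\mu$ be its line bundle of weight $\mu$. For two words $\uv,\uw$, let $Y_{\uv,\uw}$ be the fiber product over $\cBv$ of the Bott--Samelson variety of $\uw$ and the opposite Bott--Samelson variety of $\uv$. It is smooth and projective. We give $K(Y_{\uv,\uw})_\bk = K_0(Y_{\uv,\uw})\otimes\bk$ the monodromy filtration of the unipotent operator $\cL_\mu\otimes({-})$.

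\begin{thm}\label{thm:main}
For every field $\bk$, every dominant coweight $\mu$, all words $\uv,\uw$, and all $i \in \Z$, we have
\[
\sum_{x,y\in W} n_\uv(w_0x)\,n_\uw(y)\,c_{x,y}(\gr^M_i\cZ_\mu) = \dim \gr^M_i K(Y_{\uv,\uw})_\bk.
\]
When $\uv$ and $\uw$ each run over one reduced word for every element of $W$, this system is unitriangular, so it determines all the $c_{x,y}(\gr^M_i\cZ_\mu)$.
\end{thm}

This equality comes from a family of exact functors that send the nearby cycles sheaf to $K(Y_{\uv,\uw})_\bk$ and its monodromy to $\cL_\mu$; see Theorem~\ref{thm:functor}.

Call a prime $p$ \emph{exceptional for $\mu$} if some $c_{x,y}(\gr^M_i\cZ_\mu)$ takes different values for $\bk = \F_p$ and $\bk = \Q$. For such a prime, the monodromy filtration is not the modular reduction of the weight filtration, so the modular analogue of Gabber's theorem fails. For $x \le y$, let $\deg_\mu(x,y)$ be the degree of the Richardson variety $R_{x,y}\subset\cBv$ with respect to $\cL_\mu$.

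\begin{thm}\label{thm:criterion}
A prime $p$ is exceptional for $\mu$ if and only if, for some reduced words $\uv,\uw$, the operator $\cL_\mu$ has different Jordan types on $K(Y_{\uv,\uw})_{\F_p}$ and $K(Y_{\uv,\uw})_\Q$. There are finitely many such primes, and they include every prime factor of every nonzero integer $\deg_\mu(x,y)$.
\end{thm}

One might hope that $p > \dim\Gr_\mu$ is enough to rule out exceptional behavior. This is far from true.

\begin{thm}\label{thm:primes}
Assume that $G$ is simple.
\begin{enumerate}
\item A nonzero $\mu$ has no exceptional primes if and only if $G = \PGL_n$ and $\mu \in \{\varpi_1,\varpi_{n-1}\}$.\label{it:drinfeld}
\item If $G$ has rank at least $3$, every sufficiently large prime $p$ is exceptional for some $\mu$ with $\dim\Gr_\mu = O(p^{3/4}\log p)$.\label{it:rank}
\item Fix $\varepsilon>0$, and let $n = \lceil(\log Q)^{2+\varepsilon}\rceil$. As $Q\to\infty$, all but at most $Q^{2/(2+\varepsilon)+o(1)}$ of the primes $p\le Q$ are exceptional for some minuscule coweight of $\PGL_n$.\label{it:minuscule}
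\end{enumerate}
\end{thm}

Several ingredients come from earlier work. G\"ortz and Haines~\cite{gh} measure nearby cycles by pairing them with sheaves on opposite Schubert cells. We pair with tilting sheaves instead, in the spirit of~\cite{bbm}, which gives exact functors over any field. The degeneration in Section~\ref{sec:diagonal} underlies the geometric Jacquet functor~\cite{env,cy}. He and Lam~\cite{hl} related Iwahori orbits in $\Fl_\mu$ to projected Richardson varieties. Our main external input is the Soergel theory of Bezrukavnikov and Riche~\cite{br}, whose connection with $K$-theory on the dual side is developed in~\cite{ebe}. For other modular failures of Hodge-theoretic statements on flag varieties, see~\cite{pat,wil}.

\subsection*{Contents}
Sections~\ref{sec:central} and~\ref{sec:tilting} contain background. Section~\ref{sec:richardson} identifies $K(Y_{\uv,\uw})_\bk$ with a space of morphisms of perverse sheaves. In Section~\ref{sec:diagonal} we study nearby cycles for a degeneration of the diagonal of the flag variety. Section~\ref{sec:monodromy} transfers the result to $\cZ_\mu$ and proves Theorems~\ref{thm:main} and~\ref{thm:criterion}. Theorem~\ref{thm:primes} is proved in Section~\ref{sec:primes}, and Section~\ref{sec:examples} gives examples.

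\section{Background on central sheaves}
\label{sec:central}

\subsection{Notation}
Fix opposite Borel subgroups $B,B^-\subset G$, and let $T = B\cap B^-$. The roots of $B$ are positive. Let $\cB = G/B$, let $d = \dim\cB$, and let $w_0\in W$ be the longest element. The fundamental coweights are denoted by $\varpi_i$. The dual group $\check G$ is simply connected, and its weight lattice is $X_*(T)$. We normalize the line bundles $\cL_\lambda$ on $\cBv$ so that $\cL_\lambda$ is globally generated for dominant $\lambda$.

Sheaves are taken in the classical topology, and all sheaf functors are derived. We write $\Psi$ for the unshifted nearby cycles functor at $0\in\bA^1$, and $\sm$ for its monodromy automorphism. Thus $\Psi(\cF)$ is perverse whenever $\cF[1]$ is. The functor $\Psi$ commutes with smooth pullback, with proper push-forward, and with external product by a fixed constructible complex.

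\subsection{The central sheaf}
\label{ss:central}
Regard a point of $\Gr = G(\C((z)))/G(\C[[z]])$ as a $G$-bundle on the $z$-line, trivialized away from $z=0$. Let
\[
\mathfrak{F}\to\Gr\times\bA^1
\]
be the $\cB$-bundle whose fiber over $(\mathcal{E},t)$ consists of the $B$-reductions of $\mathcal{E}$ at $z=t$. This is the family of~\cite{gai}, written in a coordinate centered at the point of modification. Its fiber over $t=0$ is $\Fl$. Over $t\ne0$, the trivialization supplies a section $\sigma$. By definition,
\[
\cZ_\mu = \Psi\big(\sigma_*(\mathrm{IC}(\Gr_\mu,\bk)\boxtimes\ubk_{\Gm})\big).
\]
This perverse sheaf is Iwahori-equivariant, and its monodromy is unipotent. See~\cite{arc} for a treatment with general coefficients. We put $d_\mu = \dim\Gr_\mu = \sum_{\alpha>0}\langle\mu,\alpha\rangle$.

\subsection{Monodromy filtrations}
\label{ss:filtration}
Let $\sm$ be a unipotent automorphism of an object of an abelian category, and let $N = \sm-1$. Its monodromy filtration is
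\[
M_i = \sum_{a,b\ge0,\ a-b=i}(\ker N^{a+1})\cap(\im N^b).
\]
Exact functors preserve this filtration, and it is unchanged when $\sm$ is replaced by $\sm^{-1}$. On a vector space, a Jordan block of size $k+1$ contributes one dimension to each of $\gr^M_{-k},\gr^M_{-k+2},\ldots,\gr^M_k$. So the numbers $\dim\gr^M_i$ and the Jordan type determine each other.

\section{Background on tilting sheaves}
\label{sec:tilting}

\subsection{Soergel theory}
\label{ss:soergel}
Let $\cO$ be the category of perverse $\bk$-sheaves on $\cB$ constructible along the $B$-orbits. It is a highest weight category, with standard and costandard objects $\Delta_u$ and $\nabla_u$ for $u\in W$. These two objects have the same class in the Grothendieck group. Let $\delta$ be the skyscraper sheaf at the base point.

For $\lambda\in X_*(T)$ and $\cF\in\cO$, there is a unique isomorphism
\begin{equation}\label{eqn:verdier}
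\theta_\lambda^*\cF\cong\pr^*\cF \quad\text{on $\cB\times\C$,}\qquad\text{where }\theta_\lambda(a,\tau) = \lambda(e^\tau)a,
\end{equation}
that is the identity at $\tau=0$. Its value at $\tau = 2\pi\sqrt{-1}$ is an automorphism $e^\lambda$ of $\cF$. In this way $\cO$ becomes linear over $R = \bk[X_*(T)]$. Let $C$ be the quotient of $R$ by the ideal generated by the $W$-invariants of augmentation $0$. For $\uw = (s_1,\ldots,s_k)$, let
\[
D(\uw) = R\otimes_{R^{s_k}}R\otimes_{R^{s_{k-1}}}\cdots\otimes_{R^{s_2}}R\otimes_{R^{s_1}}\bk.
\]
We will use the following results, which hold over every field~\cite{br}; see also~\cite{bbm}.
\begin{enumerate}
\item[(S1)] The projective cover $\Xi$ of $\delta$ is also its injective hull, and $R$ induces an isomorphism $C\cong\End(\Xi)$. We write $\V = \Hom(\Xi,{-})$.
\item[(S2)] The head and socle of a tilting object are sums of copies of $\delta$.
\item[(S3)] For each word $\uw$, there are a tilting object $\cT(\uw)$ and a projective object $\cP(\uw)$ with $\V\cT(\uw)\cong\V\cP(\uw)\cong D(\uw)$ and
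\[
(\cT(\uw):\Delta_u) = n_\uw(u^{-1}),\qquad(\cP(\uw):\Delta_u) = n_\uw(w_0u^{-1}).
\]
\end{enumerate}
In (S3), $\cT(\uw)$ is the push-forward to $\cB$ of the convolution of the free-monodromic tilting objects for $s_k,\ldots,s_1$. Its image under $\V$ is computed by the monoidality theorem in~\cite[\S11]{br}. The object $\cP(\uw)$ is its Radon transform $\cT(\uw)\star\Delta_{w_0}$. The Radon transform is an $R$-linear derived equivalence that sends tilting objects to projectives, sends $\nabla_u$ to $\Delta_{uw_0}$, and fixes $\Xi$.

\subsection{Transverse stratifications}
Let $X$ be a smooth connected projective variety of dimension $n$. Let $H_1$ and $H_2$ be connected groups acting on $X$, each with finitely many orbits. Assume that the $H_2$-orbits are affine spaces, and that every $H_1$-orbit is transverse to every $H_2$-orbit. Assume also that a torus $T$ acts on $X$ with finitely many fixed points, and preserves all these orbits.

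\begin{lem}\label{lem:exact}
Let $\cK$ be a tilting perverse sheaf for the stratification by $H_2$-orbits. On perverse sheaves constructible along the $H_1$-orbits, the functor $\cF\mapsto\coh^{-n}(X,\cF\otimes\cK)$ is exact, and
\[
\dim\coh^{-n}(X,\cF\otimes\cK) = (-1)^n\sum_{a\in X^T}\chi(\cF_a)\chi(\cK_a).
\]
\end{lem}
\begin{proof}
Let $j:S\hookrightarrow X$ be an $H_2$-orbit, of codimension $c$. By transversality, the singular supports of $\cF$ and $j_!\ubk_S$ meet only in the zero section. Hence, by~\cite[Proposition~5.4.14]{ks}, we have $(j_*j^!\ubk_X)\otimes\cF\cong j_*j^!\cF$. In particular $j^*\cF[-c]\cong j^![c]\cF$. Call this complex $\cF_S$. It is perverse, since $S$ meets each $H_1$-orbit in codimension $c$. We obtain
\[
\cF\otimes j_!\ubk_S[n-c]\cong j_!\cF_S[n],\qquad
\cF\otimes j_*\ubk_S[n-c]\cong j_*\cF_S[n].
\]
By Artin vanishing on $S$, the first complex has hypercohomology in degrees $\ge-n$, and the second in degrees $\le-n$. Since $\cK$ has both a standard and a costandard filtration, $\coh^\bullet(X,\cF\otimes\cK)$ is concentrated in degree $-n$. This proves exactness.

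Its Euler characteristic is the integral of the function $a\mapsto\chi(\cF_a)\chi(\cK_a)$ against the compactly supported Euler characteristic. This function is $T$-invariant, so only the fixed points contribute.
\end{proof}

Let $\uv^*$ be the word obtained by conjugating each letter of $\uv$ by $w_0$. Let $\cT^-(\uv)$ be the translate of $\cT(\uv^*)$ by a representative of $w_0$. It is tilting for the stratification by $B^-$-orbits. By (S3), for $u\in W$ we have
\begin{equation}\label{eqn:stalks}
\chi(\cT^-(\uv)_{uB}) = (-1)^{d-\ell(u)}n_\uv(w_0u^{-1}),\qquad
\chi(\cT(\uw)_{uB}) = (-1)^{\ell(u)}n_\uw(u^{-1}).
\end{equation}

\begin{lem}\label{lem:represent}
On $\cO$, there is an isomorphism of functors
\[
\coh^{-d}(\cB,\cT^-(\uv)\otimes{-})\cong\Hom(\cP(\uv),{-}).
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:exact} with $H_1 = B$ and $H_2 = B^-$. The left-hand functor is exact, so it is represented by a projective object. A projective object $\cP$ is determined by the function $\dim\Hom(\cP,{-})$ on the Grothendieck group. By~\eqref{eqn:stalks} and (S3), both sides take the value $n_\uv(w_0u^{-1})$ on the basis element $[\Delta_u] = [\nabla_u]$.
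\end{proof}

\section{The $K$-theory of resolved Richardson varieties}
\label{sec:richardson}

Let $b_+,b_-\in\cBv$ be the torus-fixed points labelled by $1$ and $w_0$. For a word $\uw = (s_1,\ldots,s_k)$, let $\BS^\pm(\uw)$ be the variety of sequences $(b_\pm = b_0,b_1,\ldots,b_k)$ in $\cBv$ such that $b_{i-1}$ and $b_i$ are equal or in relative position $s_i$. Let $\pi_\pm$ send such a sequence to $b_k$. The variety from the introduction is
\[
Y = Y_{\uv,\uw} = \BS^+(\uw)\times_{\cBv}\BS^-(\uv).
\]
We let $e^\lambda\in R$ act on the $K$-groups of all these varieties by the pullback of $\cL_\lambda$. Since $\check G$ is simply connected, we have $K(\cBv)_\bk\cong C$~\cite{ste}. The projective bundle formula gives $K(\BS^\pm(\uw))_\bk\cong D(\uw)$.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item If $Y$ is nonempty, it is smooth and irreducible, of dimension $|\uv|+|\uw|-d$.
\item The restriction map $\rho:K_0(\BS^+(\uw))\otimes K_0(\BS^-(\uv))\to K_0(Y)$ is surjective.
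\item For each of $Y$, $\BS^\pm(\uw)$, and $\cBv$, the group $K_0$ is free of finite rank, and the pairing $(a,a')\mapsto\chi(aa')$ on it is perfect over $\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\underline{u}$ be $\uw$ followed by the reverse of $\uv$. Concatenating sequences identifies $Y$ with the fiber of $\BS^+(\underline{u})\to\cBv$ over $b_-$. (This description is standard; see~\cite{esc}.) The point $b_-$ lies in the open Schubert cell, on which a maximal unipotent subgroup acts simply transitively. So $\bA^d\times Y$ is an open subset of $\BS^+(\underline{u})$. This proves (1).

By localization and homotopy invariance, $K_0(\BS^+(\underline{u}))\to K_0(Y)$ is surjective. The source is generated as a ring by the line bundles pulled back along the maps $b_i$. On $Y$, each of these maps factors through $\BS^+(\uw)$ or $\BS^-(\uv)$. This proves (2).

All the varieties in (3) are smooth and projective, and have a torus action with finitely many fixed points. They therefore have affine pavings, so the class of the diagonal can be written as $\sum e_i\boxtimes f_i$. The resulting identity $a = \sum\chi(af_i)e_i$ proves (3).
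\end{proof}

\begin{prop}\label{prop:hom}
There is an isomorphism of $R$-modules
\[
\Hom(\cP(\uv),\cT(\uw))\cong K(Y_{\uv,\uw})_\bk.
\]
\end{prop}
\begin{proof}
Write $\cP = \cP(\uv)$ and $\cT = \cT(\uw)$, and identify
\[
\V\cP = K_- := K(\BS^-(\uv))_\bk,\qquad\V\cT = K_+ := K(\BS^+(\uw))_\bk.
\]
By (S2), the image of a nonzero map $\cP\to\cT$ contains $\delta$. So $\V$ embeds $\Hom(\cP,\cT)$ in $\Hom_C(K_-,K_+)$. We claim that the image is spanned by the compositions of $C$-linear maps $K_-\to C\to K_+$.

By (S2), $\cT$ is a quotient of a sum of copies of $\Xi$. Since $\cP$ is projective, $\Hom(\cP,\cT)$ is spanned by compositions $\cP\to\Xi\to\cT$. We have $\Hom(\Xi,\cT) = \Hom_C(C,K_+)$ by definition. The map $\Hom(\cP,\Xi)\to\Hom_C(K_-,C)$ is injective because $\Xi$ has socle $\delta$. Its source has dimension $[\cP:\delta] = \dim K_-$. So does its target: by Lemma~\ref{lem:Y}(3), composition with $\chi:C\to\bk$ identifies $\Hom_C(K_-,C)$ with the dual of $K_-$. This proves the claim.

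By Lemma~\ref{lem:Y}(3) again, every $C$-linear map $K_-\to C$ has the form $b'\mapsto\pi_{-*}(bb')$ for some $b\in K_-$. Thus $\Hom(\cP,\cT)$ is the image of
\[
\phi:K_+\otimes_\bk K_-\to\Hom_C(K_-,K_+),\qquad\phi(a\otimes b)(b') = a\cdot\pi_+^*\pi_{-*}(bb').
\]
By Lemma~\ref{lem:Y}(1), the maps $\pi_+$ and $\pi_-$ are transverse. Base change and the projection formula then give
\[
\chi\big(\BS^+(\uw),\,a'\cdot\phi(\xi)(b')\big) = \chi\big(Y,\,\rho(\xi)\rho(a'\otimes b')\big)
\]
for all $\xi\in K_+\otimes K_-$, $a'\in K_+$, and $b'\in K_-$. Parts (2) and (3) of Lemma~\ref{lem:Y} now show that $\phi$ and $\rho\otimes\bk$ have the same kernel. Both are $R$-linear for the action on $K_+$, so their images are isomorphic as $R$-modules.
\end{proof}

For $x\le y$, the Richardson variety $R_{x,y}$ is the intersection of the Schubert variety of $y$ with the opposite Schubert variety of $x$. It has dimension $e = \ell(y)-\ell(x)$, and $\deg_\mu(x,y) = \int_{R_{x,y}}c_1(\cL_\mu)^e$.

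\begin{lem}\label{lem:degree}
Let $\uw$ and $\uv$ be reduced words for $y$ and $w_0x$, where $x\le y$. Then $(\cL_\mu-1)^e$ vanishes on $K(Y_{\uv,\uw})_\bk$ if and only if $\deg_\mu(x,y) = 0$ in $\bk$.
\end{lem}
\begin{proof}
The map $Y\to R_{x,y}$ is an isomorphism over the intersection of the two open cells, so it is birational. By Riemann--Roch,
\[
\chi\big((\cL_\mu-1)^eaa'\big) = \rk(a)\rk(a')\deg_\mu(x,y)
\]
for $a,a'\in K_0(Y)$. Now use Lemma~\ref{lem:Y}(3).
\end{proof}

\section{The nearby cycles sheaf for the diagonal}
\label{sec:diagonal}

Consider the family $\cB^2\times\bA^1\to\bA^1$ and the closed subvariety
\[
\Gamma = \{(a,\mu(t)a,t)\}\subset\cB^2\times\Gm
\]
of its generic part. Let $F = \ubk_\Gamma[d]$, and let $\Psi_\mu = \Psi(F)$. This is a perverse sheaf on $\cB^2$.

\subsection{Symmetries}
Let $L$ be the centralizer of $\mu$. Let $U_+$ and $U_-$ be the groups generated by the root subgroups with $\langle\mu,\alpha\rangle>0$ and $\langle\mu,\alpha\rangle<0$, respectively. Put $V = U_+\times L\times U_-$. The formula
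\[
\gamma(u,l,u',t) = \big(u\,l\,\mu(t)^{-1}u'\mu(t),\ \ \mu(t)u\mu(t)^{-1}\,l\,u'\big)
\]
extends across $t=0$ to a morphism $\gamma:V\times\bA^1\to G\times G$. For $t\ne0$, the second entry is the conjugate of the first by $\mu(t)$, so $\gamma(v,t)$ preserves the fiber $\Gamma_t$. For $t=0$, the map $\gamma$ is an isomorphism from $V$ onto the connected subgroup
\[
H_1 = \{(ul,lu')\}\subset G\times G.
\]
Let $H_2 = B^-\times B$.

\begin{lem}\label{lem:submersion}
For every $t\in\bA^1$, the map $H_2\times V\to G\times G$ given by $(h,v)\mapsto h\gamma(v,t)$ is a submersion at the identity.
\end{lem}
\begin{proof}
The image of the differential contains $\mathfrak{b}^-\oplus\mathfrak{b}$. For a root vector $\xi_\alpha$, it contains $(\xi_\alpha,t^{\langle\mu,\alpha\rangle}\xi_\alpha)$ if $\alpha>0$, and $(t^{-\langle\mu,\alpha\rangle}\xi_\alpha,\xi_\alpha)$ if $\alpha<0$. (Here $t^0=1$.) Modulo $\mathfrak{b}^-\oplus\mathfrak{b}$, these vectors are $(\xi_\alpha,0)$ and $(0,\xi_\alpha)$, and they span the quotient.
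\end{proof}

\begin{lem}\label{lem:orbits}
The group $H_1$ has finitely many orbits on $\cB^2$, and they are transverse to the $H_2$-orbits. Every subquotient of $\Psi_\mu$ is constructible along them.
\end{lem}
\begin{proof}
Each of the parabolic subgroups $LU_\pm$ has finitely many orbits on $\cB$, and the quotient of such an orbit by $U_\pm$ is the flag variety of $L$. Finiteness thus follows from the Bruhat decomposition for $L$. Transversality is the case $t=0$ of Lemma~\ref{lem:submersion}.

The two smooth maps $V\times\cB^2\times\bA^1\to\cB^2\times\bA^1$ sending $(v,a,t)$ to $(\gamma(v,t)a,t)$ and to $(a,t)$ give the same preimage of $\Gamma$. By smooth base change, $\Psi_\mu$ is $H_1$-equivariant. Since $H_1$ is connected, so are its subquotients.
\end{proof}

\begin{lem}\label{lem:tensor}
Let $\cK$ be a complex on $\cB^2$ that is constructible along the $H_2$-orbits. The natural monodromy-equivariant map
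\[
\Psi_\mu\otimes\cK\to\Psi(F\otimes\pr^*\cK)
\]
is an isomorphism.
\end{lem}
\begin{proof}
The orbits are affine spaces, so by d\'evissage we may assume that $\cK$ is the extension by zero of the constant sheaf on one of them. Define maps
\[
\cB^2\times\bA^1\xleftarrow{\ f\ }H_2\times V\times\cB^2\times\bA^1\xrightarrow{\ g\ }(\cB^2\times\bA^1)\times\cB^2
\]
by
\[
f(h,v,a,t) = (\gamma(v,t)a,t),\qquad g(h,v,a,t) = \big((a,t),\,h\gamma(v,t)a\big).
\]
Restrict both maps to the open set where $g$ is smooth. By Lemma~\ref{lem:submersion}, this set contains every point $(1,1,a,t)$. So $f$ remains smooth and surjective.

Since $\gamma(v,t)$ preserves $\Gamma_t$ and $H_2$ preserves the chosen orbit, we have
\[
f^*F = g^*(F\boxtimes\ubk),\qquad f^*\pr^*\cK = g^*(\ubk\boxtimes\cK).
\]
By smooth base change, the pullback of our map along $f$ is the pullback along $g$ of the K\"unneth map $\Psi(F)\boxtimes\cK\to\Psi(F\boxtimes\cK)$. The latter is an isomorphism.
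\end{proof}

\subsection{Exact functors}
For a perverse sheaf $\cF$ on $\cB^2$ constructible along the $H_1$-orbits, set
\[
\Phi_{\uv,\uw}(\cF) = \coh^{-2d}\big(\cB^2,\ \cF\otimes(\cT^-(\uv)\boxtimes\cT(\uw))\big).
\]

\begin{thm}\label{thm:functor}
The functor $\Phi_{\uv,\uw}$ is exact, and
\begin{equation}\label{eqn:dimension}
\dim\Phi_{\uv,\uw}(\cF) = \sum_{x,y\in W}(-1)^{d+\ell(x)+\ell(y)}n_\uv(w_0x)\,n_\uw(y)\,\chi(\cF_{(x^{-1}B,\,y^{-1}B)}).
\end{equation}
There is an isomorphism $\Phi_{\uv,\uw}(\Psi_\mu)\cong K(Y_{\uv,\uw})_\bk$ that carries $\sm$ to multiplication by $\cL_\mu$.
\end{thm}
\begin{proof}
The sheaf $\cK = \cT^-(\uv)\boxtimes\cT(\uw)$ is tilting for the $H_2$-orbits, and the diagonal copy of $T$ lies in $H_1\cap H_2$. So exactness and~\eqref{eqn:dimension} follow from Lemmas~\ref{lem:exact} and~\ref{lem:orbits}, together with~\eqref{eqn:stalks}.

By Lemma~\ref{lem:tensor} and proper base change, $R\Gamma(\cB^2,\Psi_\mu\otimes\cK)$ is the nearby cycles complex of the push-forward of $F\otimes\pr^*\cK$ to $\Gm$. Identify $\Gamma$ with $\cB\times\Gm$ using the first factor, and pass to the universal cover $\C\to\Gm$. The complex being pushed forward becomes
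\[
\pr^*\cT^-(\uv)\otimes\theta_\mu^*\cT(\uw)[d]\qquad\text{on $\cB\times\C$.}
\]
By~\eqref{eqn:verdier}, this is the pullback of $\cT^-(\uv)\otimes\cT(\uw)[d]$, and the deck transformation acts by $e^{\pm\mu}$ on the second factor. The sign depends only on the convention for $\sm$. Lemma~\ref{lem:represent} and Proposition~\ref{prop:hom} now give
\[
\Phi_{\uv,\uw}(\Psi_\mu)\cong\coh^{-d}(\cB,\cT^-(\uv)\otimes\cT(\uw))\cong\Hom(\cP(\uv),\cT(\uw))\cong K(Y_{\uv,\uw})_\bk,
\]
with $\sm$ acting by $\cL_\mu^{\pm1}$. Duality of vector bundles is an automorphism of $K_0(Y_{\uv,\uw})$ that exchanges the two signs.
\end{proof}

\section{The monodromy filtration}
\label{sec:monodromy}

We first show that over $\Gr_\mu$, Gaitsgory's family is smoothly equivalent to the family of Section~\ref{sec:diagonal}.

\begin{lem}\label{lem:chart}
The monodromy of $\Psi_\mu$ is unipotent. For all $x,y\in W$ and $i\in\Z$, we have
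\[
c_{x,y}(\gr^M_i\cZ_\mu) = (-1)^{d+\ell(x)+\ell(y)}\chi\big((\gr^M_i\Psi_\mu)_{(x^{-1}B,\,y^{-1}B)}\big).
\]
\end{lem}
\begin{proof}
Order the positive roots by height, and let $u_\alpha$ denote the root subgroup maps. Let $A\subset G(\C[z])$ be the affine space of products
\[
\prod_{\alpha>0}u_\alpha(f_\alpha),\qquad f_\alpha\in\C[z],\quad\deg f_\alpha<\langle\mu,\alpha\rangle.
\]
The map $\kappa\mapsto\kappa z^\mu$ identifies $A$ with the open Iwahori orbit in $\Gr_\mu$, and the $G$-translates of this orbit cover $\Gr_\mu$. So the map $G\times A\to\Gr_\mu$ given by $(g,\kappa)\mapsto g\kappa z^\mu$ is smooth and surjective.

The point $g\kappa z^\mu$ is represented by the trivial bundle on the $z$-line, with trivialization $g\kappa(z)\mu(z)$ away from $0$. A $B$-reduction of this bundle at $z=t$ is simply a point of $\cB$. We obtain a smooth surjection
\[
q:G\times A\times\cB\times\bA^1\to\mathfrak{F}|_{\Gr_\mu\times\bA^1},
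\]
of relative dimension $\dim G$. For $t\ne0$, the point $q(g,\kappa,a,t)$ lies on the section $\sigma$ if and only if $g\kappa(t)\mu(t)a$ is the base point of $\cB$.

Next, define
\[
r:G\times A\times\cB\times\bA^1\to\cB^2\times\bA^1,\qquad r(g,\kappa,a,t) = (a,\ \kappa(t)^{-1}g^{-1}B,\ t).
\]
Varying $g$ shows that $r$ is smooth and surjective. Its relative dimension is $\dim G+d_\mu-d$. By the previous paragraph, $q^{-1}(\im\sigma) = r^{-1}(\Gamma)$. Let $q_0$ and $r_0$ be the maps on special fibers. Smooth base change gives an isomorphism of perverse sheaves
\[
q_0^*(\cZ_\mu|_{\Fl_\mu})[\dim G]\cong r_0^*\Psi_\mu[\dim G+d_\mu-d]
\]
compatible with $\sm$. The two shifted pullback functors are exact and faithful. So $\sm$ is unipotent on $\Psi_\mu$, and the same isomorphism holds for each $\gr^M_i$.

Finally, take stalks at $(\dot y,1,x^{-1}B,0)$, where $\dot y$ represents $y$. This point is sent by $q_0$ to $yz^\mu x^{-1}$, and by $r_0$ to $(x^{-1}B,y^{-1}B)$.
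\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:functor} and Section~\ref{ss:filtration},
\[
\Phi_{\uv,\uw}(\gr^M_i\Psi_\mu)\cong\gr^M_iK(Y_{\uv,\uw})_\bk.
\]
Compute the dimension of the left-hand side using~\eqref{eqn:dimension} and Lemma~\ref{lem:chart}. This gives the formula. If $\uw$ is a reduced word for $w$, then $n_\uw(w) = 1$, and $n_\uw(y) = 0$ unless $y\le w$. This gives unitriangularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The matrix of the system in Theorem~\ref{thm:main} is invertible and independent of $\bk$. So $p$ is exceptional if and only if one of the right-hand sides differs for $\F_p$ and $\Q$. By Section~\ref{ss:filtration}, this means that the Jordan types differ. The condition involves the ranks of finitely many integer matrices, so it holds for finitely many $p$. If $p$ divides $\deg_\mu(x,y)\ne0$, then by Lemma~\ref{lem:degree}, the operator $(\cL_\mu-1)^e$ vanishes over $\F_p$ but not over $\Q$.
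\end{proof}

\section{Exceptional primes}
\label{sec:primes}

In this section we prove Theorem~\ref{thm:primes}. Write $\deg_\mu(y) = \deg_\mu(1,y)$. The coroots of $\check G$ are the roots of $G$, so Chevalley's formula reads
\begin{equation}\label{eqn:chevalley}
c_1(\cL_\lambda)\cap[R_{1,y}] = \sum_{\substack{\alpha>0\\ \ell(ys_\alpha) = \ell(y)-1}}\langle\lambda,\alpha\rangle\,[R_{1,ys_\alpha}].
\end{equation}

\subsection{Coweights without exceptional primes}
For $\varpi_1$ and $\varpi_{n-1}$ in $\PGL_n$, the closure of $\sigma(\Gr_\mu\times\Gm)$ is smooth, and its special fiber is a reduced divisor with simple normal crossings~\cite[\S8]{ard}. The graded pieces of the monodromy filtration are then sums of shifted constant sheaves on intersections of components, with multiplicities independent of the coefficients~\cite{rz,sai}. So no prime is exceptional.

Conversely, suppose that $\mu\ne0$ has no exceptional primes. Let $y$ be the longest of the minimal coset representatives for the stabilizer of $\mu$ in $W$. Then $R_{1,y}$ maps birationally onto the closed $\check G$-orbit in the projective space of the complex representation $\coh^0(\cBv,\cL_\mu)^*$. By Theorem~\ref{thm:criterion}, this orbit has degree $1$, so it is the whole projective space. The only such representations of simple groups are the standard representation of $\mathrm{SL}_n$, its dual, and the standard representation of $\mathrm{Sp}_{2n}$.

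It remains to exclude $\check G = \mathrm{Sp}_{2n}$ with $n\ge2$ and $\mu = \varpi_1$. Here $y = s_1\cdots s_n\cdots s_1$, and $[R_{s_2,y}] = c_1(\cL_{\varpi_2})\cap[R_{1,y}]$. In~\eqref{eqn:chevalley}, the only term of nonzero $\cL_\mu$-degree is the one with $ys_\alpha = s_1y$, whose image is a hyperplane in $\bP^{2n-1}$. In the usual coordinates, this term has $\alpha = e_1+e_2$, and $\varpi_2 = e_1+e_2$. Hence $\deg_\mu(s_2,y) = 2$, and $2$ is exceptional. This proves Theorem~\ref{thm:primes}\eqref{it:drinfeld}.

\subsection{Groups of fixed rank}
Choose a path $i - j - k$ in the Dynkin diagram, so that $s_i$ and $s_k$ commute. Write $s_j\alpha_i = \alpha_i+m\alpha_j$ and $s_j\alpha_k = \alpha_k+m'\alpha_j$, where $m,m'\in\{1,2\}$. Let $\mu = a\varpi_i+b\varpi_j+c\varpi_k$. By~\eqref{eqn:chevalley},
\[
\deg_\mu(s_is_k) = 2ac,\qquad\deg_\mu(s_is_j) = b(2a+mb),\qquad\deg_\mu(s_ks_j) = b(2c+m'b),
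\]
and then
\begin{equation}\label{eqn:cubic}
\begin{aligned}
\deg_\mu(s_is_ks_j) &= 2abc+(a+mb)b(2c+m'b)+(c+m'b)b(2a+mb)\\
&= b(6ac+3m'ab+3mbc+2mm'b^2).
\end{aligned}
\end{equation}
For $b=2$, this is the positive integer $4\big(3(a+m)(c+m')+mm'\big)$.

We use a standard consequence of Weil's bound for Kloosterman sums~\cite{shp}. If $I$ and $J$ are intervals of length less than $p$, and $h\not\equiv0\pmod p$, then the number of pairs in $I\times J$ with product congruent to $h$ is
\[
|I|\,|J|/p+O(p^{1/2}\log^2p).
\]
So for large $p$, the congruence $3(a+m)(c+m')\equiv-mm'\pmod p$ has a solution in nonnegative integers $a,c = O(p^{3/4}\log p)$. By Theorem~\ref{thm:criterion}, $p$ is exceptional for the corresponding $\mu$. Since $d_\mu$ is linear in $\mu$, this proves Theorem~\ref{thm:primes}\eqref{it:rank}.

\subsection{Minuscule coweights}
Let $G = \PGL_n$ and $\mu = \varpi_r$. Let $\nu\subset\lambda$ be partitions in the $r\times(n-r)$ rectangle, and let $x\le y$ be the corresponding minimal coset representatives. By the projection formula and Pieri's rule on the Grassmannian,
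\begin{equation}\label{eqn:tableaux}
\deg_\mu(x,y) = f^{\lambda/\nu},
\end{equation}
the number of standard tableaux of skew shape $\lambda/\nu$.

\begin{lem}\label{lem:interlace}
Let $1\le a_1<b_1<a_2<\cdots<a_k<b_k<n$ be integers, with $k\ge1$. If a prime $p\ge n$ divides $b_1\cdots b_k-a_1\cdots a_k$, then $p$ is exceptional for some minuscule coweight of $\PGL_n$.
\end{lem}
\begin{proof}
List the integers in the union of the intervals $(a_i,b_i]$ as $l_1>\cdots>l_r$. Let $\lambda_i = l_i-r+i$, and let $\nu = (1^{r-1})$. Then $\nu\subset\lambda$, and $\lambda$ fits in the $r\times(n-r)$ rectangle. Write $(u)_j = u(u-1)\cdots(u-j+1)$. For $0\le j\le r$, let $D_j$ be the maximal minor of the $r\times(r+1)$ matrix $((l_i)_{j'})_{1\le i\le r,\,0\le j'\le r}$ obtained by deleting column $j$. Aitken's determinant formula~\cite[Corollary~7.16.3]{sta} says that
\[
f^{\lambda/\nu}\cdot\prod_il_i! = \pm|\lambda/\nu|!\cdot D_1.
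\]

Expand $P(u) = \prod_i(u-l_i)$ as $\sum_jc_j(u)_j$. The vector $(c_j)$ spans the kernel of our matrix, and $c_r = 1$. By Cramer's rule, $D_1 = \pm c_1D_r$. Moreover,
\[
c_1 = P(1)-P(0) = \pm\Big(\prod_il_i-\prod_i(l_i-1)\Big).
\]
The product $\prod l_i/(l_i-1)$ telescopes to $\prod b_i/a_i$, and all its factors are units modulo $p$. So $p$ divides $c_1$. Since $p>l_1$, it follows that $p$ divides $f^{\lambda/\nu}$. Now apply~\eqref{eqn:tableaux} and Theorem~\ref{thm:criterion}.
\end{proof}

We now prove Theorem~\ref{thm:primes}\eqref{it:minuscule}. Let $k = \lfloor2\log Q/\log n\rfloor$. From the increasing list of primes less than $n$, take $2k$ consecutive blocks $A_1,B_1,\ldots,A_k,B_k$ of the same size $M$, with $M$ as large as possible. By the prime number theorem, $M = (\log Q)^{1+\varepsilon+o(1)}$. Let
\[
\mathsf{A} = \{a_1\cdots a_k\mid a_i\in A_i\},\qquad\mathsf{B} = \{b_1\cdots b_k\mid b_i\in B_i\}.
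\]
These are subsets of $[1,Q^2]$, each of cardinality
\[
M^k = Q^{(2+2\varepsilon)/(2+\varepsilon)+o(1)}.
\]

The large sieve~\cite{mv} implies that if a nonempty set $\mathsf{S}$ of integers in $[1,Q^2]$ misses $\omega(p)$ residue classes modulo each prime $p$, then
\[
|\mathsf{S}|\cdot\sum_{p\le Q}\frac{\omega(p)}{p-\omega(p)}\le2Q^2.
\]
Thus there are at most $4Q^2/M^k = Q^{2/(2+\varepsilon)+o(1)}$ primes $p\le Q$ for which $\mathsf{A}$ or $\mathsf{B}$ misses at least half of the residue classes. For every other prime $p\le Q$, some element of $\mathsf{A}$ is congruent to some element of $\mathsf{B}$. If in addition $p\ge n$, then Lemma~\ref{lem:interlace} applies. Since $n = Q^{o(1)}$, the proof is complete.

\section{Examples}
\label{sec:examples}

Let $G = \PGL_2$ and $\mu = m\varpi_1$, with $m\ge1$. For reduced words, the only $Y_{\uv,\uw}$ of positive dimension is $\bP^1$, and on $K_0(\bP^1)$ we have $\cL_\mu-1 = m[\mathrm{pt}]$. So the exceptional primes are the divisors of $m$. This agrees with a direct calculation: at the node of its special fiber, the closure of $\Gamma$ has local equation $ab = t^m$.

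For $G = \PGL_n$ and $\mu = \varpi_1$, the images of the Richardson varieties in $\bP^{n-1}$ are the coordinate subspaces. The operator $\cO(1)$ has a single Jordan block on $K(\bP^e)_\bk$, for every $\bk$. Correspondingly, in~\cite{ard} each stratum of codimension $e$ in the special fiber contributes a single Jordan block of size $e+1$.

For $G = \PGL_6$ and $\mu = \varpi_3$, the orbit $\Gr_\mu$ is a Grassmannian of dimension $9$. The skew shape $(3,3,1)/(2)$ has $11$ standard tableaux, so $11$ is exceptional.

Finally, let $G = \PGL_4$ and $\mu = \varpi_1+\varpi_2+2\varpi_3$, so that $\dim\Gr_\mu = 13$. Formula~\eqref{eqn:cubic} gives $\deg_\mu(s_1s_3s_2) = 23$. Thus $23$ is exceptional, although $\mu$ lies in the lowest alcove for this prime.

\end{document}
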